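\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\opnorm}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\integers}{\mathbb{Z}}

\begin{document}
\title[Walks and property $\tau$]{Walks on graphs and property $\tau$ --
a short proof of uniform equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Label the vertices of a finite ergodic graph by elements of a group
$\Gamma$ with property $\tau$. Rivin showed that, under a generation
hypothesis, the products of the labels along long walks equidistribute
in the finite quotients of $\Gamma$, at an exponential rate independent
of the quotient. We prove this, with an explicit rate, using only the
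triangle inequality and the parallelogram law. The same argument shows
that the generation hypothesis can be weakened to the one needed for a
single finite group.
\end{abstract}
\maketitle

\section*{Introduction}

We work in the setting of Rivin's papers \cite{walks,rirred,rivin}.

Let $G$ be a finite undirected graph, with loops and multiple edges
allowed. We assume that $G$ is \emph{ergodic}: all sufficiently high
powers of its adjacency matrix $A$ have positive
entries.\footnote{In \cite{rivin} this is expressed by asking for a
unique dominant eigenvalue $\lambda$ with a positive unit eigenvector
$x$. In that case $\lambda^{-k}A^k\to xx^{t}$, which has positive
entries.}
Fix an \emph{even} integer $m\geq 2$ such that any two vertices are
joined by walks of every length $k\geq m$.

Each vertex $v$ carries an element $t_v$ of a group $\Gamma$, and $S$
denotes the set of these elements. A walk $w$ of length $N$, with
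vertices $v_0,\dots,v_N$, has the label
\[
\gamma(w)=t_{v_0}t_{v_1}\cdots t_{v_{N-1}},
\]
so labels multiply when walks are concatenated.

Let $W_{N,i,j}$ be the set of walks of length $N$ from $i$ to $j$. For a
homomorphism $\psi$ of $\Gamma$ onto a finite group $Q$, let
$F^\psi_{N,i,j}$ be the distribution of $\psi(\gamma(w))$ for $w$ uniform
in $W_{N,i,j}$; it is defined whenever this set is nonempty. (Including
the last factor $t_j$ in $\gamma(w)$ would only translate the
distribution.) For a single finite group one has:

\begin{thma}[\cite{walks,rirred}]
Suppose that $\Gamma$ is finite, that $S$ generates $\Gamma$, and that no
nontrivial one-dimensional representation of $\Gamma$ is constant on $S$.
Then $F^{\mathrm{id}}_{N,i,j}$ tends to the uniform distribution
exponentially fast in $N$.
\end{thma}

Our subject is the main theorem of \cite{rivin}, which makes the rate
uniform over the quotients of an infinite group. We prove it in the
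following explicit form.

\begin{thmb}
Suppose that $\Gamma$ has property $\tau$ and is generated by $S^{-1}S$,
and let $\kappa$ be the $\tau$-constant of this generating set. Put
\[
L=2m+2,\qquad K=\max_{i,j}\abs{W_{L,i,j}},\qquad
\theta=1-\frac{\kappa^2}{16m^2K}<1.
\]
Then, for every homomorphism $\psi$ of $\Gamma$ onto a finite group $Q$,
\begin{equation}\label{main}
\Bigl(\sum_{x\in Q}\Bigl|F^\psi_{N,i,j}(x)-\frac1{\abs Q}\Bigr|^2
\Bigr)^{1/2}\leq\theta^{\lfloor N/L\rfloor}.
\end{equation}
\end{thmb}

The proof in \cite{rivin} passes to Fourier coefficients and expresses
them through a twisted adjacency operator on $L^2(G)\otimes H$. It bounds
the square of that operator by splitting vectors along the
Perron--Frobenius eigenspace, and compares the result with the growth of
$\abs{W_{N,i,j}}$. Operator estimates of this kind for regular expanders
appear in \cite{cmr,jmrw}. The splitting step can be shortened by the
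matrix decomposition of Rozenman and Vadhan \cite{rv}, but one still needs
the twisted operator, the spectral decomposition of $A$, and the
asymptotic count of walks.

We use none of these. The idea is that if all the labels from one set
$W_{L,i,j}$ act almost alike on some unit vector, then all the $t_v$ act
almost alike on another (Lemma \ref{key}). Property $\tau$ forbids this.
So there is cancellation in the sum over each $W_{L,i,j}$, and it
accumulates when a long walk is cut into pieces of length $L$.

Cutting into blocks and applying expansion to each block is a known
device. The closest earlier work is the decoupling argument of Bourgain,
Kontorovich and Magee \cite{bkm} for congruence transfer operators; see
also \cite{dougall,sarkar}. The method requires the differences of labels
within a block to generate a large group. This is checked directly for
full shifts and reduced words in \cite{bkm}, and it is proved for the
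``return trajectory subgroups'' of convex cocompact groups in
\cite{sarkar}. Our contribution is Lemma \ref{key}, which supplies this
input, quantitatively, for every ergodic undirected graph.

The paper is organized as follows. Section \ref{tausec} recalls property
$\tau$, Section \ref{estsec} contains the two lemmas, and Section
\ref{speedsec} deduces Theorem B. Section \ref{furthersec} is not needed
for that proof. There we weaken the generation hypothesis, recovering
Theorem A as well, and discuss directed graphs.

\section{Some remarks on property $\tau$}\label{tausec}

For a finite quotient $Q$ of $\Gamma$, let $\ell^2_0(Q)$ be the space of
functions on $Q$ with sum zero, with $\norm f^2=\sum_x\abs{f(x)}^2$. The
group $\Gamma$ acts on it unitarily by left translation. A finitely
generated group $\Gamma$ has \emph{property $\tau$} (see \cite{lubotzky})
if for each finite generating set $\Sigma$ there is a constant
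$\kappa\in(0,2]$ such that, in all the spaces $H=\ell^2_0(Q)$,
\begin{equation}\label{tau}
\max_{\sigma\in\Sigma}\norm{\sigma f-f}\geq\kappa
\qquad\text{for every unit vector } f\in H.
\end{equation}

We treat one quotient at a time, so if \eqref{tau} is known only for some
family of quotients, Theorem B holds for that family. One may also define
$\kappa$ using the nontrivial irreducible representations of the groups
$Q$, as in \cite{rivin}. The operator bound \eqref{opbound} below then
holds on each irreducible summand of $\ell^2_0(Q)$, hence on their
orthogonal sum, and nothing else changes.

\section{Estimates for walks}\label{estsec}

In this section $\Gamma$ is any group acting unitarily on a Hilbert space
$H$.

\begin{lemma}\label{key}
Fix vertices $i,j$, a unit vector $f\in H$ and an integer $L\geq 2m+2$,
and let
\[
\delta=\max_{w,w'\in W_{L,i,j}}\norm{\gamma(w)f-\gamma(w')f}.
\]
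Then there are unit vectors $f_m,\dots,f_{L-m-1}$ such that
\[
\norm{t_vf_k-f_{k+1}}\leq m\delta
\qquad\text{for every vertex $v$ and } m\leq k<L-m-1.
\]
\end{lemma}

\begin{proof}
Let $m\leq k\leq L-m-1$. We claim that any two walks $p,q$ of length $k$
which end at $j$ satisfy
\begin{equation}\label{tails}
\norm{\gamma(p)f-\gamma(q)f}\leq m\delta/2.
\end{equation}

Suppose first that the initial vertices of $p$ and $q$ have a common
neighbor $z$. Choose a walk $a$ from $i$ to $z$ of length
$L-k-1\geq m$. Continuing $a$ by one edge and then by $p$, or by $q$,
gives walks in $W_{L,i,j}$ with labels $\gamma(a)t_z\gamma(p)$ and
$\gamma(a)t_z\gamma(q)$. Since $\gamma(a)t_z$ is an isometry,
$\norm{\gamma(p)f-\gamma(q)f}\leq\delta$.

In general, join the initial vertices of $p$ and $q$ by a walk
$u_0,u_1,\dots,u_m$. From each of $u_0,u_2,\dots,u_m$ choose a walk of
length $k$ to $j$, the first being $p$ and the last $q$. The previous case
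applies to each of the $m/2$ consecutive pairs, and \eqref{tails} follows.

Now let $f_k=\gamma(p_k)f$, where $p_k$ is any walk of length $k$ ending
at $j$. Given $v$ and $k<L-m-1$, choose a walk of length $k+1$ from $v$ to
$j$. Its label is $t_v\gamma(p)$, where $p$ has length $k$ and ends at
$j$. By \eqref{tails} for the lengths $k$ and $k+1$,
\[
\norm{t_vf_k-f_{k+1}}\leq
\norm{f_k-\gamma(p)f}+\norm{t_v\gamma(p)f-f_{k+1}}\leq m\delta.
\qedhere
\]
\end{proof}

Write $M_{N,i,j}$ for the operator $\sum_{w\in W_{N,i,j}}\gamma(w)$ on
$H$. The next lemma is the usual passage from a Kazhdan constant to a
contraction (see, e.g., \cite{dn}), applied block by block.

\begin{lemma}\label{cut}
Let $L\geq m$ and $0<\epsilon\leq2$. Suppose that for all vertices $i,j$
and every unit vector $f$ there are $w,w'\in W_{L,i,j}$ with
$\norm{\gamma(w)f-\gamma(w')f}\geq\epsilon$. Then, for all $N,i,j$,
\begin{equation}\label{opbound}
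\opnorm{M_{N,i,j}}\leq\theta^{\lfloor N/L\rfloor}\abs{W_{N,i,j}},
\end{equation}
where $\theta=1-\epsilon^2/(4K)$ and $K=\max_{i,j}\abs{W_{L,i,j}}$.
\end{lemma}

\begin{proof}
For a unit vector $f$, the vector $M_{L,i,j}f$ is a sum of
$\abs{W_{L,i,j}}$ unit vectors, two of which are at least $\epsilon$
apart. By the parallelogram law, the sum of these two has norm at most
$\sqrt{4-\epsilon^2}\leq2-\epsilon^2/4$. Hence
\[
\opnorm{M_{L,i,j}}\leq\abs{W_{L,i,j}}-\epsilon^2/4
\leq\theta\abs{W_{L,i,j}}.
\]
Sorting walks by their position $v$ after $L$ steps gives
\[
M_{L+N,i,j}=\sum_vM_{L,i,v}M_{N,v,j},\qquad
\abs{W_{L+N,i,j}}=\sum_v\abs{W_{L,i,v}}\,\abs{W_{N,v,j}}.
\]
So \eqref{opbound} for $N$ implies \eqref{opbound} for $L+N$. For
$0\leq N<L$ it is the triangle inequality.
\end{proof}

\section{Application to the speed of convergence}\label{speedsec}

\begin{proof}[Proof of Theorem B]
Take $H=\ell^2_0(Q)$ and $L=2m+2$. For any $i,j$ and any unit vector $f$,
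Lemma \ref{key} places all the vectors $t_vf_m$ within $m\delta$ of
$f_{m+1}$. As in \cite[Lemma 4.1]{rivin}, the triangle inequality and
\eqref{tau} now give
\[
\kappa\leq\max_{u,v}\norm{t_u^{-1}t_vf_m-f_m}
=\max_{u,v}\norm{t_vf_m-t_uf_m}\leq2m\delta.
\]
So Lemma \ref{cut} applies with $\epsilon=\kappa/(2m)$.

Let $h=\mathbf 1_{\{e\}}-1/\abs Q\in H$. Then $\norm h\leq1$ and
\[
M_{N,i,j}h=\abs{W_{N,i,j}}\bigl(F^\psi_{N,i,j}-1/\abs Q\bigr),
\]
so \eqref{opbound} gives \eqref{main}.
\end{proof}

Put $c=\theta^{-1/L}>1$. Since $\theta\geq1/2$, the Cauchy--Schwarz
inequality gives, for every $\Omega\subseteq Q$,
\[
\Bigl|F^\psi_{N,i,j}(\Omega)-\frac{\abs\Omega}{\abs Q}\Bigr|
\leq2c^{-N}\abs\Omega^{1/2}.
\]
This implies the estimate used in \cite[Section 7]{rivin} to study the
irreducibility of characteristic polynomials.

\section{Further applications}\label{furthersec}

\subsection{The generation hypothesis}
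In \cite{rivin}, the requirement that $S^{-1}S$ generate $\Gamma$ is added
to the hypotheses of Theorem A. Longer blocks make it unnecessary.

\begin{theorem}\label{weak}
Suppose that $\Gamma$ has property $\tau$, that $S$ generates $\Gamma$,
and that no nontrivial one-dimensional representation of $\Gamma$ is
constant on $S$. Then \eqref{main} holds with some $L$ and $\theta<1$
independent of $\psi$.
\end{theorem}

\begin{proof}
Let $S^r$ be the set of products of $r$ elements of $S$. We first show
that $\Sigma_r=(S^r)^{-1}S^r$ generates $\Gamma$ for some $r\geq1$. Fix
$s\in S$, and let $D$ be the subgroup generated by the elements
\[
d_{n,t}=s^{-n}(s^{-1}t)s^n,\qquad n\in\integers,\ t\in S.
\]
It is normalized by $s$ and contains $s^{-1}S$, so it is normal. The
quotient $\Gamma/D$ is cyclic and all its characters are constant on $S$,
so $D=\Gamma$. In particular $s$ is a word in the $d_{n,t}^{\pm1}$.
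Conjugating this word by a large power of $s$, we may assume that all the
indices $n$ in it satisfy $0\leq n<r$, for some $r\geq1$. For such $n$,
\[
d_{n,t}=s^{-r}\cdot s^{r-n-1}ts^n\in\Sigma_r.
\]
Thus the group generated by $\Sigma_r$ contains $s$ and each
$d_{0,t}=s^{-1}t$, so it is $\Gamma$. Let $\kappa$ be the $\tau$-constant
of $\Sigma_r$.

Apply Lemma \ref{key} with $L=2m+r+1$. Using its conclusion $r$ times, we
get $\norm{gf_m-f_{m+r}}\leq rm\delta$ for every $g\in S^r$. Hence
$\kappa\leq2rm\delta$, and we finish as in Section \ref{speedsec}, with
$\epsilon=\kappa/(2rm)$.
\end{proof}

Finite groups have property $\tau$, so Theorem A is a special case.

\subsection{Directed graphs}
The abstract of \cite{rivin} mentions directed graphs, but Theorem B is
stated there for undirected ones, and some restriction is necessary. Take
$\Gamma=\integers/2\integers$, with vertices $(a,b)\in\Gamma^2$, edges
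$(a,b)\to(b,c)$, and $t_{(a,b)}=b-a$. Then $A^2$ is positive and
$S=\Gamma$, yet the label of a walk is determined by its endpoints. Lemma
\ref{cut}, however, does not use the symmetry of $G$, and it gives the
following.

\begin{theorem}
Let $G$ be a finite directed graph with $A^k$ positive for all $k\geq m$,
and let $\Gamma$ have property $\tau$. Suppose that $\Gamma$ is generated
by the elements $\gamma(p)^{-1}\gamma(q)$, where $p,q$ are closed walks of
equal length at a fixed vertex $o$. Then \eqref{main} holds with some $L$
and $\theta<1$ independent of $\psi$.
\end{theorem}

\begin{proof}
Finitely many pairs $p,q$, of lengths at most $\ell$ say, suffice to
generate $\Gamma$. Let $\kappa$ be the corresponding $\tau$-constant, and
put $L=2m+\ell$. Given $i,j$ and a unit vector $f$, choose
$b\in W_{m,o,j}$. By \eqref{tau}, one of the pairs satisfies
\[
\norm{\gamma(p)\gamma(b)f-\gamma(q)\gamma(b)f}\geq\kappa.
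\]
Precede $pb$ and $qb$ by the same walk from $i$ to $o$, chosen to make the
total length $L$. This verifies the hypothesis of Lemma \ref{cut} with
$\epsilon=\kappa$, and we finish as in Section \ref{speedsec}.
\end{proof}

\subsection{Remarks}
Theorem B concerns a fixed graph and a varying quotient, and we have not
optimized the dependence on the graph. The number $K$ can be exponentially
large in $m$, so for a large graph with a good spectral gap the methods of
\cite{rivin,rv,jmrw} can give a better numerical rate. On the other hand,
our $\theta$ is computed from $\kappa$ and a count of walks of one length,
with no information about the eigenvalues or eigenvectors of $A$.

\end{document}
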